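\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Wm}{\mathcal{W}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Vol}{\mathsf{Vol}}
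\newcommand{\Pid}{\mathrm{Pr}_{\mathrm{id}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Compute-and-Forward: A Short Proof through Random Points on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compute-and-forward theorem of Nazer and Gastpar gives rates at which relays in a Gaussian network can decode linear equations of finite field messages. Its proofs start from a code over a finite field, and much of their effort goes into fitting that code to Euclidean space. This paper gives a proof without that step. Messages are read as integer vectors and multiplied by a matrix whose columns are uniform on a real torus. A relay decodes its equation over the integers and only afterwards reduces it to the field. The analysis needs Chebyshev's inequality, the union bound, and the behavior of volume under scaling. It covers real and complex channels, unequal rates, any number of relays, and a power constraint on every codeword, with deterministic encoders that do not depend on the channel.
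\end{abstract}

\begin{IEEEkeywords}
Compute-and-forward, structured codes, random coding, shaping, AWGN networks.
\end{IEEEkeywords}

\section{Introduction}

A wireless receiver hears a noisy weighted sum of the signals sent around it. Nazer and Gastpar \cite{ng11} showed that it can turn this sum into an error-free linear equation of the messages, at a rate set by how well the equation's coefficients match the channel gains. The statement joins two kinds of arithmetic, since the equation is over a finite field $\Fbb_p$ while the power and the noise are Euclidean. The proofs known to us all begin with a random linear code over a finite field and reach Euclidean space in one of three ways:

\begin{itemize}
\item \textit{Lattices good for covering:} The original proof imports a coarse lattice that is good for covering, quantization, and Gaussian noise \cite{elz05}, together with density bounds and error exponents from \cite{ez04}. It then builds a linear map between messages and lattice cosets.

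\item \textit{Lattices good for quantization:} Ordentlich and Erez \cite{oe16} prove from first principles that Construction A gives nested lattices that are good for quantization and for coding. They then show that the norm of a mixture of noise and Voronoi dithers concentrates. Adding a linear labeling gives the computation rates under an expected power constraint \cite{ncnc16}.

\item \textit{Joint typicality:} Lim \textit{et al.} \cite{lfpng18} and Pastore \textit{et al.} \cite{plfng} prove covering, packing, and Markov lemmas for nested linear codes on discrete channels. They pass to the Gaussian channel through a limit of quantizations.
\end{itemize}

Here we keep the finite field out of the code altogether. The generator matrix $\Gb$ has columns drawn uniformly from a real torus, and it acts on integer vectors. For every nonzero integer vector $\vb$, the point $\Gb\vb$ is then exactly uniform on the torus, so the probability that it falls in a set is a ratio of volumes.

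The price is that sums of messages no longer wrap around modulo $p$, so the relay has more possibilities to consider. For fixed coefficients, the number grows by a constant factor per message symbol. But $p$ tends to infinity with the blocklength $n$, as it does in \cite{ng11}, and so a message has only $O(n/\log p)=o(n)$ symbols. The extra possibilities cost no rate.

As a result, the proof uses no lattice goodness property, Voronoi region, rank condition, labeling map, typical set, or quantization limit. It does not count grid points in a ball, and it does not need the formula for the volume of a ball.

\subsection{Related Work}

Most of the individual steps below have precedents. Sharing one linear code among several encoders goes back to K\"orner and Marton \cite{km79}. We use dithering and scaling at the receiver as Erez and Zamir do \cite{ez04}, and we split the scaled output into an integer combination and an effective noise as in \cite{ng11}. Controlling that noise by its norm, rather than its density, follows \cite{oe16}.

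Our encoder tries several candidates per message and sends one of low power. This is multicoding, which was developed for linear codes by Miyake \cite{miyake10} and by Padakandla and Pradhan \cite{pp13}, and is central to \cite{lfpng18}. Qi, Feng, and Huang \cite{qfh17} carried the reasoning used for nested linear codes over to lattices lifted from finite fields; see also Qi's thesis \cite{qi18}. This line of work is the closest to ours, and the encoding rule and its second moment analysis should be credited to it.\footnote{We have not been able to compare our argument line by line with \cite{qfh17,qi18}.} Its codewords lie on a finite grid, which must be related to the continuous channel.

Averaging over a continuously distributed generator is classical in the geometry of numbers, where Davenport and Rogers used it to prove the Minkowski--Hlawka theorem \cite{dr47}. Leaving room so that an integer sum does not wrap around appears in \cite{gbs15,lfpng18}. Our contribution is to combine a continuous generator matrix with decoding over the integers, and to observe that this gives the whole theorem with no loss in rate. We have not found this combination in the literature.

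\subsection{Summary of Paper Results}

\begin{itemize}
\item Theorems \ref{t:real} and \ref{t:complex} are the compute-and-forward theorem for real and complex channels \cite[Theorems 1--4]{ng11}.
\item Theorem \ref{t:integer} says that a relay can decode its equation over the integers. Its proof and the three short lemmas of Section \ref{s:codes} make up the entire argument. No result from the works above is invoked.
\item Theorem \ref{t:all}, in the appendix, is a supplement that makes the error bound uniform over coefficient vectors of unlimited size.
\end{itemize}

\section{Problem Statement}

We use the model of \cite{ng11}, with $L$ transmitters, $M$ relays, and power $P>0$. Logarithms are to base $2$ and $\log^+x=\max(\log x,0)$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the sum of the absolute values of the entries. Asymptotic notation refers to $n\to\infty$ with $L$ fixed.

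\subsection{Real-Valued Channels}

\begin{definition}[Messages]
For a prime $p$, identify $\Fbb_p$ with $\{0,\ldots,p-1\}$. The messages $\wb_\ell\in\Fbb_p^{k_\ell}$, $\ell=1,\ldots,L$, are independent and uniform. Zeros are appended to bring them to length $k=\max_\ell k_\ell$. Their rates are $R_\ell=(k_\ell/n)\log p$.
\end{definition}

\begin{definition}[Encoders and Channel]
Encoder $\ell$ is a deterministic map from $\wb_\ell$ to a vector $\xb_\ell\in\Rbb^n$ with $\|\xb_\ell\|^2\le nP$. Relay $m$ has channel vector $\hb_m\in\Rbb^L$ and receives
\begin{align*}
\yb_m=\sum_{\ell=1}^L h_{m\ell}\xb_\ell+\zb_m,
\end{align*}
where $\zb_m\sim\mathcal{N}(\mathbf{0},\mathbf{I})$ is independent of the messages.
\end{definition}

\begin{definition}[Desired Equations]
Relay $m$ picks a nonzero coefficient vector $\ab_m\in\Zbb^L$. From $\yb_m$, $\hb_m$, and $\ab_m$, it must estimate
\begin{align}
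\ub_m=\sum_{\ell=1}^L a_{m\ell}\wb_\ell \bmod p. \label{e:equation}
\end{align}
The probability of error is the probability that at least one relay is wrong.
\end{definition}

\begin{definition}[Admissible Parameters]
A choice of $p,k_1,\ldots,k_L$ for each $n\ge2$ is \textit{admissible} if $p\to\infty$ and the rates stay bounded.
\end{definition}

Any target rates are limits of admissible ones. For example, take any primes with $p\to\infty$ and $\log p=o(n)$, and use $\lceil nR/\log p\rceil$ symbols for a target rate $R$.

\begin{definition}[Computation Rate]\label{d:rate}
A function $\Rm(\hb,\ab)$ is \textit{achievable} if, for all admissible parameters, there is a single sequence of encoders with the following property. For any $M$ and any channel and coefficient vectors such that
\begin{align}
\limsup_{n\to\infty}R_\ell<\min_{m:a_{m\ell}\ne0}\Rm(\hb_m,\ab_m)\quad\text{for all }\ell, \label{e:condition}
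\end{align}
there are decoders whose probability of error tends to zero.
\end{definition}

\begin{remark}
This implies achievability in the sense of \cite[Definition 8]{ng11}. The construction there takes $n/p\to0$, whereas here $p$ may grow arbitrarily slowly.
\end{remark}

\subsection{Complex-Valued Channels}

In the complex model, $\xb_\ell\in\Cbb^n$, $\hb_m\in\Cbb^L$, and $\zb_m\sim\mathcal{CN}(\mathbf{0},\mathbf{I})$. The coefficients lie in $\Zbb[j]=\Zbb+j\Zbb$. A message is a uniform pair of vectors in $\Fbb_p^{k_\ell}$, written $\wb_\ell=\wb_\ell^R+j\wb_\ell^I$, and its rate is $R_\ell=(2k_\ell/n)\log p$. In (\ref{e:equation}), the real and imaginary parts are each reduced modulo $p$, which gives the two equations requested in \cite{ng11}. The other definitions are unchanged.

\section{Main Results}

\begin{theorem}[Nazer--Gastpar]\label{t:real}
Over real-valued channels,
\begin{align}
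\Rm(\hb,\ab)=\max_{\alpha\in\Rbb}\frac12\log^+\left(\frac{P}{\alpha^2+P\|\alpha\hb-\ab\|^2}\right) \label{e:rate}
\end{align}
is achievable.
\end{theorem}

\begin{theorem}[Nazer--Gastpar]\label{t:complex}
Over complex-valued channels,
\begin{align*}
\Rm(\hb,\ab)=\max_{\alpha\in\Cbb}\log^+\left(\frac{P}{|\alpha|^2+P\|\alpha\hb-\ab\|^2}\right)
\end{align*}
is achievable.
\end{theorem}

The proofs are in Sections \ref{s:real} and \ref{s:complex}. To evaluate the maxima, let $\hb^*$ be the conjugate transpose of $\hb$ and put $\alpha_0=P\hb^*\ab/(1+P\|\hb\|^2)$. Completing the square turns either denominator into
\begin{align*}
(1+P\|\hb\|^2)|\alpha-\alpha_0|^2+P\left(\|\ab\|^2-\frac{P|\hb^*\ab|^2}{1+P\|\hb\|^2}\right).
\end{align*}
Its unique minimizer is $\alpha_0$, which gives the closed forms in \cite[Theorems 2 and 4]{ng11}.

\section{Codes on a Torus}\label{s:codes}

\subsection{Torus Definitions}

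\begin{definition}[Reduction]
Let $\gamma=2\sqrt{nP}$ and $\Qm=[-\gamma/2,\gamma/2)^n$. Write $\sv\equiv\sv'$ if $\sv-\sv'\in\gamma\Zbb^n$, and let $[\sv]$ be the point of $\Qm$ congruent to $\sv$. Note that $\|[\sv]\|\le\|\sv\|$.
\end{definition}

\begin{definition}[Power Ball]
Let $\Bm(r)$ be the open ball of radius $r$ about the origin. The \textit{power ball} $\Bm=\Bm(\sqrt{nP})$ lies inside $\Qm$ and fills a fraction $\beta=\Vol(\Bm)/\gamma^n$ of it.
\end{definition}

The value of $\beta$ will cancel. We set
\begin{align*}
K=\min(\log n,\log p),\qquad J=\lceil K/\beta\rceil,
\end{align*}
so that $1\le K\le J\beta\le2K$ and $K\to\infty$.

\subsection{Code Construction}

\begin{enumerate}
\item Draw the columns $\gb_0,\ldots,\gb_k$ of a matrix $\Gb$ and the dithers $\db_1,\ldots,\db_L$ independently and uniformly from $\Qm$.
\item Encoder $\ell$ prepends an index $t\in\{0,\ldots,J-1\}$ to its message, giving $(t,\wb_\ell)\in\Zbb^{k+1}$. Its \textit{candidates} are
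\begin{align*}
\cb_\ell(t)=[\Gb(t,\wb_\ell)+\db_\ell].
\end{align*}
\item It sends the first candidate $\xb_\ell=\cb_\ell(t_\ell)$ that lies in $\Bm$, and we call $\vb_\ell=(t_\ell,\wb_\ell)$ its \textit{label}. If there is no such candidate, it \textit{fails} and sends $\mathbf{0}$.
\end{enumerate}
The power constraint holds for every message and every outcome of the first step.

\begin{lemma}\label{l:uniform}
If $\vb\in\Zbb^{k+1}$ is nonzero, then $[\Gb\vb]$ is uniform on $\Qm$. Hence $\Gb\vb$ is congruent to a point of a given measurable set $\Sm\subset\Rbb^n$ with probability at most $\Vol(\Sm)/\gamma^n$.
\end{lemma}

\begin{IEEEproof}
Suppose $v_i\neq0$ and take any $\sv\in\Rbb^n$. Replacing $\gb_i$ by $[\gb_i+\sv/v_i]$ preserves the law of $\Gb$. Since $v_i$ is an integer, it changes $[\Gb\vb]$ into $[\Gb\vb+\sv]$. So the law of $[\Gb\vb]$ is invariant under all shifts of the torus, and is therefore uniform. Finally, reduction cuts $\Sm$ into pieces and translates them into $\Qm$, which cannot increase its volume.
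\end{IEEEproof}

\subsection{Distribution of the Codewords}

The transmitted codewords depend on $\Gb$ and, through it, on each other. The next lemma lets us ignore this. Let $\zb\sim\mathcal{N}(\mathbf{0},\mathbf{I})$ be independent of the code and the messages.

\begin{definition}[Ideal Law]
Under $\Pid$, the matrix $\Gb$ and the noise $\zb$ keep their laws, each $\xb_\ell$ is uniform on $\Bm$, and all of these are independent.
\end{definition}

\begin{lemma}\label{l:ideal}
For any fixed messages and any event $F$ defined in terms of $(\Gb,\xb_1,\ldots,\xb_L,\zb)$,
\begin{align*}
\Pr(\text{an encoder fails or }F\text{ occurs})\le\frac LK+(2K)^L\,\Pid(F).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Because of the dither, $\cb_\ell(t)$ is uniform on $\Qm$ and independent of $\Gb$. For $t'\ne t$ we have $\cb_\ell(t')=[\cb_\ell(t)+(t'-t)\gb_0]$, so by Lemma \ref{l:uniform} the candidates of one encoder are pairwise independent. The number of them in $\Bm$ thus has mean $J\beta$ and variance at most $J\beta$. By Chebyshev's inequality, it is zero with probability at most $1/(J\beta)\le1/K$.

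Now fix one index for each encoder. Given $\Gb$ and $\zb$, the $L$ corresponding candidates are independent and uniform on $\Qm$, since each has its own dither. The probability that they all lie in $\Bm$ and that $F$ holds with them as the codewords is therefore $\beta^L\,\Pid(F)$. If no encoder fails and $F$ occurs, this happens for one of the $J^L$ choices of indices. Apply the union bound and $J\beta\le2K$.
\end{IEEEproof}

\begin{lemma}\label{l:noise}
Let $\eta=(L+1)n^{-1/3}$. Outside an event $F_1$ with $\Pid(F_1)=O(n^{-1/3})$, we have
\begin{align}
\Big\|\alpha\zb+\sum_{\ell=1}^L\theta_\ell\xb_\ell\Big\|^2\le n(1+\eta)\big(\alpha^2+P\|\thb\|^2\big) \label{e:noise}
\end{align}
for all $\alpha\in\Rbb$ and $\thb\in\Rbb^L$ at once.
\end{lemma}

\begin{IEEEproof}
Put $\bb_0=\zb$ and $\bb_\ell=\xb_\ell/\sqrt P$. Let $F_1$ be the event that $\|\bb_i\|^2>n+n^{2/3}$ for some $i$, or $|\bb_i^T\bb_{i'}|>n^{2/3}$ for some $i\ne i'$. Under $\Pid$, these vectors are independent and rotation invariant, so $E[\bb_i\bb_i^T]=\sigma_i^2\mathbf{I}$ with $\sigma_i^2\le1$, and $E[(\bb_i^T\bb_{i'})^2]\le n$. Also, $\|\bb_0\|^2$ has mean $n$ and variance $2n$, while $\|\bb_\ell\|^2\le n$ for $\ell\ge1$. Chebyshev's inequality gives $\Pid(F_1)=O(n^{-1/3})$. Outside $F_1$,
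\begin{align*}
\Big\|\sum_i\lambda_i\bb_i\Big\|^2&\le n\sum_i|\lambda_i|^2+n^{2/3}\Big(\sum_i|\lambda_i|\Big)^2\\
&\le n(1+\eta)\sum_i|\lambda_i|^2 .
\end{align*}
Take $\lambda_0=\alpha$ and $\lambda_\ell=\sqrt P\,\theta_\ell$.
\end{IEEEproof}

\section{Compute-and-Forward}

A relay scales its observation and subtracts the dithers. It then searches a box for the integer vector whose image under $\Gb$ is nearest on the torus. We show that this vector is the desired combination of the labels.

\subsection{Real-Valued Channel Models}\label{s:real}

We consider one relay and drop the index $m$.

\begin{theorem}\label{t:integer}
For any admissible parameters, there are encoders and sequences $\delta_n,\epsilon_n\to0$ with the following property. For every $\hb\in\Rbb^L$ and every nonzero $\ab\in\Zbb^L$ such that $\|\ab\|_1\le K$ and
\begin{align}
\max_{\ell:a_\ell\ne0}R_\ell+\delta_n<\Rm(\hb,\ab), \label{e:margin}
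\end{align}
the relay can recover the integer vector $\sum_\ell a_\ell\wb_\ell$ with probability of error at most $\epsilon_n$.
\end{theorem}

\begin{IEEEproof}
We first choose the code, without reference to $\hb$ or $\ab$, and then describe the decoder.

\textit{1) Search boxes.} Let $\Vm_\ell\subset\Rbb^{k+1}$ be the box defined by $|v_0|\le KJ$, by $|v_i|\le Kp$ for $1\le i\le k_\ell$, and by $v_i=0$ for $i>k_\ell$. Let $\Dm_\ell$ be the set of nonzero integer points of $2\Vm_\ell$. Then $|\Dm_\ell|\le(5KJ)(5Kp)^{k_\ell}$. Since $J\beta\le2K$ and $p^{k_\ell}=2^{nR_\ell}$,
\begin{align}
\beta|\Dm_\ell|\le2K(5K)^{k+1}\,2^{nR_\ell}. \label{e:count}
\end{align}

\textit{2) Confusion sets.} For a $\tau>0$ chosen below, put $r_\ell=\sqrt{nP}\,2^{-(R_\ell+\tau)}$. Let $\Wm$ be the span of $\zb,\xb_1,\ldots,\xb_L$, and define
\begin{align*}
\Sm_\ell=\{\eb-\bb:\ \eb\in\Wm,\ \|\eb\|<r_\ell,\ \|\bb\|<r_\ell\}.
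\end{align*}
A point of $\Sm_\ell$ has a component of norm less than $2r_\ell$ in $\Wm$ and one of norm less than $r_\ell$ in $\Wm^\perp$. Dividing the first component by $2\sqrt n$ therefore maps $\Sm_\ell$ into $\Bm(r_\ell\sqrt{1+1/n})$. As $\dim\Wm\le L+1$ and $(1+1/n)^{n/2}<2$,
\begin{align}
\frac{\Vol(\Sm_\ell)}{\gamma^n}&\le2(2\sqrt n)^{L+1}\,\frac{\Vol(\Bm(r_\ell))}{\gamma^n}\nonumber\\
&=2(2\sqrt n)^{L+1}\,\beta\,2^{-n(R_\ell+\tau)}. \label{e:volume}
\end{align}

\textit{3) Choice of the code.} Let $F_2$ be the event that, for some $\ell$ and some $\vb'\in\Dm_\ell$, the point $\Gb\vb'$ is congruent to a point of $\Sm_\ell$. Under $\Pid$, the sets $\Sm_\ell$ are independent of $\Gb$. By Lemma \ref{l:uniform}, the union bound, (\ref{e:count}), and (\ref{e:volume}), we get $\Pid(F_2)\le C_n2^{-n\tau}$, where
\begin{align*}
C_n=4LK(5K)^{k+1}(2\sqrt n)^{L+1}.
\end{align*}
Since $k=O(n/\log p)$ and $K=\min(\log n,\log p)$, we have $\log C_n=o(n)$. Choose $\tau=\frac1n\log(nC_n)$, so that $\tau\to0$ and $\Pid(F_2)\le1/n$.

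Call an outcome \textit{bad} if an encoder fails or $F_1\cup F_2$ occurs. By Lemmas \ref{l:ideal} and \ref{l:noise}, its probability is at most
\begin{align*}
\epsilon_n=L/K+(2K)^L\,O(n^{-1/3}),
\end{align*}
which tends to zero because $K\to\infty$ and $K\le\log n$. This is an average over codes. We may therefore fix $\Gb,\db_1,\ldots,\db_L$ so that a bad outcome has probability at most $\epsilon_n$ over the messages and the noise. Set $\delta_n=\tau+\frac12\log(1+\eta)$.

\textit{4) Decoding.} Now let $\hb$ and $\ab$ be as in the statement. Let $\alpha$ attain the maximum in (\ref{e:rate}), and let $\mu$ be the index of a longest message with $a_\mu\ne0$. The relay forms $\sv=\alpha\yb-\sum_\ell a_\ell\db_\ell$ and finds an integer point $\hat\vb\in\Vm_\mu$ that minimizes $\|[\sv-\Gb\hat\vb]\|$.

Suppose that the outcome is not bad, and put $\vb=\sum_\ell a_\ell\vb_\ell$. Then $\vb\in\Vm_\mu$, by the choice of $\mu$ and because $\|\ab\|_1\le K$. From $\xb_\ell\equiv\Gb\vb_\ell+\db_\ell$ and $a_\ell\in\Zbb$, we obtain
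\begin{align*}
\sv\equiv\Gb\vb+\eb,\qquad \eb=\alpha\zb+\sum_{\ell=1}^L(\alpha h_\ell-a_\ell)\xb_\ell\in\Wm.
\end{align*}
By (\ref{e:margin}), $\Rm(\hb,\ab)$ is positive, so $\alpha^2+P\|\alpha\hb-\ab\|^2=P2^{-2\Rm(\hb,\ab)}$. Then (\ref{e:noise}) and (\ref{e:margin}) give
\begin{align*}
\|\eb\|^2\le nP(1+\eta)\,2^{-2\Rm(\hb,\ab)}<r_\mu^2.
\end{align*}
By minimality, $\bb=[\sv-\Gb\hat\vb]$ satisfies $\|\bb\|\le\|[\eb]\|<r_\mu$. Hence
\begin{align*}
\Gb(\hat\vb-\vb)\equiv\eb-\bb\in\Sm_\mu.
\end{align*}
If $\hat\vb\ne\vb$, then $\hat\vb-\vb\in\Dm_\mu$ and $F_2$ occurs, a contradiction. So $\hat\vb=\vb$, and its last $k$ entries are $\sum_\ell a_\ell\wb_\ell$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:real}]
Use the encoders of Theorem \ref{t:integer}, and take any network satisfying (\ref{e:condition}). For all large $n$, every relay satisfies $\|\ab_m\|_1\le K$ and (\ref{e:margin}). Each relay recovers $\sum_\ell a_{m\ell}\wb_\ell$ and reduces it modulo $p$. The probability of error is at most $M\epsilon_n\to0$.
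\end{IEEEproof}

\subsection{Complex-Valued Channel Models}\label{s:complex}

\begin{IEEEproof}[Proof of Theorem \ref{t:complex}]
Run the same argument with $\Cbb$ and $\Zbb[j]$ in place of $\Rbb$ and $\Zbb$. Volumes are taken in $\Cbb^n=\Rbb^{2n}$, and $\gamma^n$ becomes $\gamma^{2n}$. The definitions of $\Qm$, $\Vm_\ell$, and $\|\ab\|_1$ treat real and imaginary parts as separate entries. The remaining changes are as follows.

\begin{itemize}
\item Set $J=\lceil\sqrt{K/\beta}\,\rceil$, and let the real and imaginary parts of the index $t$ each range over $\{0,\ldots,J-1\}$. There are $J^2$ candidates, tried in any fixed order, and $K\le J^2\beta\le4K$.

\item The proof of Lemma \ref{l:uniform} applies as written, since $\Zbb[j]$ is closed under multiplication. Lemma \ref{l:ideal} holds with $(4K)^L$ in place of $(2K)^L$. Lemma \ref{l:noise} holds for complex $\alpha$ and $\thb$, with $|\alpha|^2$ in place of $\alpha^2$, because $E|\bb_i^*\bb_{i'}|^2\le n$ and $\|\zb\|^2$ has mean and variance $n$.

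\item The bound (\ref{e:count}) becomes $\beta|\Dm_\ell|\le4K(5K)^{2k+2}2^{nR_\ell}$.

\item Take $r_\ell^2=nP2^{-(R_\ell+\tau)}$. The complex span $\Wm$ has real dimension at most $2L+2$, and $(1+1/n)^n<3$. So the right side of (\ref{e:volume}) becomes $3(2\sqrt n)^{2L+2}\beta2^{-n(R_\ell+\tau)}$.
\end{itemize}

Again $\log C_n=o(n)$, so $\tau$ and $\epsilon_n$ tend to zero. With $\delta_n=\tau+\log(1+\eta)$, an outcome that is not bad has
\begin{align*}
\|\eb\|^2\le nP(1+\eta)2^{-\Rm(\hb,\ab)}<r_\mu^2 .
\end{align*}
Step 4 then recovers $\sum_\ell a_\ell\wb_\ell\in\Zbb[j]^k$. Each relay reduces the real and imaginary parts modulo $p$, and a union bound over the relays finishes the proof.
\end{IEEEproof}

\section{Conclusions}

Once the generator matrix is continuous, the computation rate comes from comparing two balls. An encoder needs about $1/\beta$ candidates per message to reach the power ball, so a relay faces about $2^{nR}/\beta$ competitors. If the effective noise has power $N$, each competitor causes confusion with probability about $\beta(N/P)^{n/2}$. The product vanishes when $R<\frac12\log(P/N)$.

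The proof gives the achievability theorem in full, but with a different code. It does not reprove the auxiliary results of \cite{ng11} on Voronoi-shaped lattice codes, and we have not pursued the exponential decay of the error probability that those codes provide.

\appendices
\section{Coefficients of Unlimited Size}

Every fixed $\ab$ eventually satisfies $\|\ab\|_1\le K$, which is all that Theorems \ref{t:real} and \ref{t:complex} need. For the field sizes used in \cite{ng11}, this condition can be dropped, so that one blocklength serves all channels and equations with a given rate margin.

\begin{theorem}\label{t:all}
If $p\ge n$ for all large $n$, then Theorem \ref{t:integer} and its complex version hold without the condition $\|\ab\|_1\le K$.
\end{theorem}

\begin{IEEEproof}
The condition was used only to place $\vb$ in $\Vm_\mu$. Any translate of $\Vm_\mu$ that contains $\vb$ works equally well in Step 4, since two distinct integer points of it differ by an element of $\Dm_\mu$. We spend $k+1=o(n)$ channel uses to locate such a translate.

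Use the code above with blocklength $n_0=n-k-1$, so that $K=\log n_0$. This changes the rates by $o(1)$, which we add to $\delta_n$. Put $\rho_0=J$ and $\rho_i=p$ for $i\ge1$. In the remaining channel uses, indexed by $i=0,\ldots,k$, encoder $\ell$ sends its scaled label entries $\sqrt P\,v_{\ell i}/\rho_i$, or zeros if it has failed. The power constraint still holds.

Let $y_i'$ and $z_i'$ be the corresponding outputs and noises, and let $\thb=\alpha\hb-\ab$. Since $\Rm(\hb,\ab)>0$, we have $\alpha^2/P+\|\thb\|^2<1$. If no encoder fails, the Cauchy--Schwarz inequality gives
\begin{align*}
\left|\frac{\alpha y_i'}{\sqrt P}-\frac{v_i}{\rho_i}\right|
=\left|\frac{\alpha z_i'}{\sqrt P}+\sum_\ell\theta_\ell\frac{v_{\ell i}}{\rho_i}\right|
\le\sqrt{|z_i'|^2+L}.
\end{align*}
The right side exceeds $K$ for some $i$ with probability at most $2(k+1)e^{-(K^2-L)/2}$. This tends to zero and does not depend on $\hb$ or $\ab$, so we add it to $\epsilon_n$. Otherwise, $\vb$ lies in the translate of $\Vm_\mu$ whose center has entries $\rho_i\alpha y_i'/\sqrt P$ for $i\le k_\mu$ and zeros elsewhere. The relay searches that translate.

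In the complex case, use $\sqrt{P/2}$ in place of $\sqrt P$. The displayed bound becomes $\sqrt{2(|z_i'|^2+L)}$, which exceeds $K$ for some $i$ with probability at most $(k+1)e^{L-K^2/2}\to0$.
\end{IEEEproof}

\end{document}
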